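\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbf{C}}
\def\A{\mathbf{A}}
\def\G{\mathbf{G}}
\def\H{\mathbf{H}}
\def\n{\mathbf{n}}
\def\GL{\mathrm{GL}}
\def\GU{\mathrm{GU}}
\def\GSp{\mathrm{GSp}}
\def\Sp{\mathrm{Sp}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The two-variable exterior square integral]{A short evaluation of the two-variable exterior square integral on $\GU(2,2)$ and $\GL_4$}
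\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cauchi and Gutierrez Terradillos proved that pairing a generic cusp form on $\mathrm{PGU}_{2,2}$ or $\mathrm{PGL}_4$ with the Borel Eisenstein series of $\GSp_4$ produces two exterior square $L$-functions. We give a short proof. One $2\times 2$ determinant evaluates the unramified integral at split and inert places alike. At every other place, archimedean or not, we construct test data whose integral is a product of two Mellin transforms of compactly supported functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Rankin--Selberg method transfers analytic information from Eisenstein series to automorphic $L$-functions. When the Eisenstein series depends on several variables, one integral may carry several $L$-functions, and a residue in one variable leaves an integral representation in the others. Constructions of this kind were found by Bump, Friedberg, and Ginzburg \cite{BFG} for symplectic groups, and by Pollack and Shah \cite{PS} for $\GL_4$ and $\GU(2,2)$. In \cite{CG}, Cauchi and Gutierrez Terradillos found one in which the exterior square $L$-function occurs twice; their later paper \cite{CG2} treats a variant with a cuspidal inducing datum on $\GL_2$. Up to isogeny, both have the shape of the $\mathrm{SO}_6\times\GL_2$ case of the orthogonal integrals of \cite{GPSR,Ginzburg,Kaplan}. The purpose of this note is to give a direct proof of the main theorem of \cite{CG}, using no result of these five works.

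To state it, let $F$ be a number field with adele ring $\A$. Let $\Pi$ be a globally generic cuspidal automorphic representation, with trivial central character, of $\GL_4$ or of the group $\GU_{2,2}$ attached to a quadratic extension $E/F$. Let $\Sigma$ be any finite set of places which includes the archimedean ones and outside which $\Pi$ and $E/F$ are unramified. Take a cusp form $\varphi$ in $\Pi$ and a standard section $f$ of the principal series of $\GSp_4$, both factorizable and unramified outside $\Sigma$. With $E_B^*$ the normalized Eisenstein series of $f$ (see \S\ref{ss:global}), put
\[
I^*(\varphi,s,z)=\int_{\GSp_4(F)Z(\A)\backslash\GSp_4(\A)}E_B^*(g,s,z)\varphi(g)\,dg .
\]

\begin{theorem}\label{thm:intro}
Let $I_\Sigma(\varphi,s,z)$ be the product of the local integrals \eqref{eq:local} over $v\in\Sigma$. Then
\[
I^*(\varphi,s,z)=L^\Sigma(s,\Pi,\wedge^2)\,L^\Sigma(z,\Pi,\wedge^2)\,I_\Sigma(\varphi,s,z),
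\]
and every factor continues meromorphically. Given $(s_0,z_0)\in\C^2$, one can choose $\varphi$ and $f$ so that $I_\Sigma$ is entire and non-zero at $(s_0,z_0)$.
\end{theorem}

This is \cite[Theorems 1.1 and 3.4]{CG}, with the added conclusion that $I_\Sigma$ can be made entire. Our unfolding is theirs, arranged as the Fourier expansion of Piatetski-Shapiro and Shalika \cite{Shalika} on the mirabolic subgroup of $\GL_3$. The simplification lies in the two local steps.

At unramified places, \cite{CG} expands both sides in irreducible characters, separately for split and inert places. This takes a decomposition of symmetric powers, two applications of the Littlewood--Richardson rule, and a branching law from $\mathrm{SL}_4$ to $\Sp_4$. We observe instead that in both cases the Weyl numerator is a $2\times2$ determinant, whose entries have generating functions of the same form. Summing geometric series then gives the Euler factors themselves. At split places the resulting identity is a case of Littlewood's Cauchy identity for orthogonal characters \cite{Littlewood}, and the idea of proving such identities on Weyl numerators is classical \cite{Weyl}.

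At the places of $\Sigma$, \cite[Lemma 3.10]{CG} uses estimates of Furusawa and Morimoto, Kim's continuation of $L^\Sigma(s,\Pi,\wedge^2)$, and a non-vanishing argument of Gan and Savin. We compute the local integral exactly for suitable data, and the continuation of the $L$-function becomes a consequence. Here we adapt two known ideas: Kirillov models contain the compactly supported functions (Gelfand--Kazhdan, and \cite{Jacquet,Kemarsky} at archimedean places), and a smooth vector for a compact group is a single convolution \cite{DM,DHV}. We prove both in the form needed.

Apart from basic facts on cusp forms and smooth vectors, the proof thus quotes only the continuation of Eisenstein series, the uniqueness of Whittaker models, and the formulas of Casselman--Shalika and Weyl. In \S\ref{s:residue}, which is not needed for Theorem \ref{thm:intro}, we deduce the application of \cite{CG} to the degree 5 $L$-function of $\GSp_4$.

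\section{Groups and Euler factors}

For a finite place $v$, let $\mathcal O_v$, $\varpi$, and $q$ be the ring of integers of $F_v$, a uniformizer, and the order of the residue field, and put $\zeta_v(s)=(1-q^{-s})^{-1}$. For a unipotent group $U$, the quotient $[U]=U(F)\backslash U(\A)$ has volume one. As in \cite[\S3]{CG}, vectors and sections are smooth, and need not be finite under a maximal compact subgroup.

\subsection{Groups}
Let $E$ be a quadratic field extension of $F$ or the algebra $F\times F$, with involution $x\mapsto\bar x$. Fix $\eta\in E^\times$ with $\bar\eta=-\eta$, and put $\im(x+y\eta)=y$ for $x,y\in F$. Let $\G$ be the similitude group of the form $\bar x_1y_4+\bar x_2y_3-\bar x_3y_2-\bar x_4y_1$ on $E^4$, and let $\H=\GSp_4$ be the subgroup of matrices with entries in $F$. If $E$ is a field, $\G=\GU_{2,2}$. If $E=F\times F$, then $\G\simeq\GL_4\times\GL_1$, whose quotient by the center is $\mathrm{PGL}_4$. So in both cases we may regard $\Pi$ as a representation of $\G(\A)$ with trivial central character.

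Let $Z$ and $B$ be the center and the upper triangular Borel subgroup of $\H$, and let $K=\prod K_v$ be the standard maximal compact subgroup of $\H(\A)$. We regard $\GL_2$ as a subgroup of $\H$ through $g\mapsto\diag(\det g,g,1)$. Let $B_2\supset U_2$ be its upper triangular and upper unipotent subgroups, and write
\[
t(a,b)=\mat a00b,\qquad u(x)=\mat 1x01,\qquad w=\mat 01{-1}0 .
\]
At $t(a,b)$, the modulus characters of the Borel subgroups of $\H$ and $\G$ equal $|a^3b|$ and $|a^4b^2|$ respectively.

Let $U_\G$ be the upper unipotent subgroup of $\G$. Its subgroups $N_\G=\{u_{23}=0\}$ and $\{u_{34}=0\}$ are the unipotent radicals of the Klingen and Siegel parabolics. With $N=N_\G\cap\H$, we have $B=ZB_2N$. The map $\pr(n)={}^t(\im n_{24},\im n_{34})$ identifies $N\backslash N_\G$ with the space of column vectors of length two, and $\pr(gng^{-1})=g\pr(n)$ for $g\in\GL_2$. A polynomial section of $\pr$ is
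\[
\n(x)=\left(\begin{smallmatrix}1&\eta x_2&-\eta x_1&0\\&1&0&\eta x_1\\&&1&\eta x_2\\&&&1\end{smallmatrix}\right).
\]

\subsection{Euler factors}\label{ss:L}
Let $v\notin\Sigma$. The exterior square factor is
\begin{equation}\label{eq:L}
L(s,\Pi_v,\wedge^2)^{-1}=P_1(q^{-s})P_2(q^{-s})P_3(q^{-s}),
\end{equation}
with quadratic polynomials $P_i$ given as follows.
\begin{itemize}
\item If $v$ is split, let $\alpha_1,\dots,\alpha_4$ be the Satake parameters of $\Pi_v$, whose product is $1$. Put $x_i=\alpha_1\alpha_{i+1}$ and $P_i(X)=(1-x_iX)(1-x_i^{-1}X)$ for $i=1,2,3$.
\item If $v$ is inert, $\Pi_v$ is a constituent of the normalized induction of an unramified character. Let $x_1,x_2$ be the values of this character at $t(\varpi,1)$ and $t(1,\varpi)$. Define $P_1,P_2$ as above, and put $P_3(X)=1-X^2$ (\textit{cf.} \cite[Proposition 3.2]{PS}).
\end{itemize}

\section{The Rankin--Selberg integral in two variables}

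\subsection{The global integral and its unfolding}\label{ss:global}
A standard section is a family of smooth functions $f=f(\cdot,s,z)$ on $\H(\A)$, left invariant under $(ZU_2N)(\A)$, such that $f|_K$ is independent of $(s,z)$ and
\[
f(t(a,b)g)=|a|^{s+1}|b|^{z}f(g).
\]
This is the inducing character of \cite[\S3.1]{CG} in our coordinates. We take $f=\otimes f_v$ with $f_v|_{K_v}=1$ for $v\notin\Sigma$, and set
\[
E_B^*(g,s,z)=\zeta_F^\Sigma(2s)\zeta_F^\Sigma(2z)\zeta_F^\Sigma(s+z)\zeta_F^\Sigma(s-z+1)\sum_{\gamma\in B(F)\backslash\H(F)}f(\gamma g).
\]
The sum converges for $\Re s-1>\Re z>1$ and continues meromorphically to $\C^2$ as a function of moderate growth (see \cite{Lapid} for smooth sections). As $\varphi$ is rapidly decreasing, $I^*(\varphi,s,z)$ is meromorphic on $\C^2$. We write $I(\varphi,f,s,z)$ for the same integral without the four zeta factors.

Fix a non-trivial character $\psi$ of $F\backslash\A$, and put
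\[
\theta(u)=\psi(u_{23}+\im u_{34}),\qquad W_\varphi(g)=\int_{[U_\G]}\varphi(ug)\theta(u)^{-1}du .
\]
All generic characters of $[U_\G]$ are conjugate under the diagonal torus of $\G(F)$, so $\varphi\mapsto W_\varphi$ is non-zero on $\Pi$.

\begin{proposition}\label{prop:unfold}
For $\Re s-1>\Re z>3$ we have, with absolute convergence,
\[
I(\varphi,f,s,z)=\int_{(ZN)(\A)\backslash\H(\A)}f(wg)W_\varphi(g)\,dg .
\]
\end{proposition}

\begin{proof}
The constant term $\varphi_N$ of $\varphi$ along $N$ is the sum, over row vectors $y\in F^2$, of the coefficients $\varphi_y(g)=\int_{[N_\G]}\varphi(ng)\psi(-y\pr(n))\,dn$. By cuspidality $\varphi_0=0$. With $e=(0,1)$, the others are $\varphi_{e\gamma}(g)=\varphi_e(\gamma g)$, for $\gamma\in\mat **01\backslash\GL_2(F)$. Now expand $x\mapsto\varphi_e(u(x)g)$ on $F\backslash\A$. The constant coefficient vanishes, as it contains an integral of $\varphi$ over the Siegel radical of $\G$. The coefficient of index $a\in F^\times$ is $W_\varphi(t(a,1)g)$. Hence
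\[
\varphi_N(g)=\sum_{\gamma\in U_2(F)\backslash\GL_2(F)}W_\varphi(\gamma g).
\]
Unfolding first the Eisenstein series to the Klingen parabolic $Z\GL_2N$, and then this sum, gives
\[
I(\varphi,f,s,z)=\int_{U_2(F)(ZN)(\A)\backslash\H(\A)}W_\varphi(g)\Bigl(f(g)+\sum_{x\in F}f(wu(x)g)\Bigr)dg,
\]
where the bracket is the sum of $f(\gamma g)$ over $B_2(F)\backslash\GL_2(F)$. The term $f(g)$ contributes zero, because $f$ is left invariant under $U_2(\A)$ and $\theta$ is non-trivial there. The remaining terms give the stated formula.

It remains to justify this by absolute convergence. For $t=t(a,b)$, right translation by $u\in U_\G(\A)$ multiplies $W_\varphi(t)$ by $\psi(ab^{-1}u_{23}+b\im u_{34})$. The $K$-translates of $\varphi$ are fixed by a common open subgroup at the finite places, and each of their derivatives is uniformly bounded. So, uniformly in $\kappa\in K$, the function $W_\varphi(t\kappa)$ of $(a/b,b)\in\A^2$ is bounded, has bounded support at the finite places, and decreases rapidly at infinity. Also $\int_\A|f(wu(x)\kappa)|\,dx$ is a $\GL_2$ intertwining integral, bounded in $\kappa$ when $\Re(s-z)>1$. By the Iwasawa decomposition, the two parts above are therefore dominated by Tate integrals in $(a/b,b)$ against
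\[
|a/b|^{\Re s-2}|b|^{\Re(s+z)-3}\qquad\text{and}\qquad|a/b|^{\Re z-2}|b|^{\Re(s+z)-3}.
\]
All the exponents exceed $1$, so these converge.
\end{proof}

The character $\theta$ may ramify outside $\Sigma$. To correct this, choose ideles $a_0,b_0$ such that, for $t_0=t(a_0,b_0)$, the character $\theta'(u)=\theta(t_0ut_0^{-1})$ is unramified at all $v\notin\Sigma$; that is, its conductors in $u_{23}$ and $u_{34}$ are the maximal orders of $F_v$ and $E_v$. By adjusting an archimedean component we may assume $|a_0|=|b_0|=1$. Then the substitution $g\mapsto t_0g$ changes neither $f(wg)$ nor the measure. By uniqueness of Whittaker models \cite{Shalika}, we have $W_\varphi(t_0g)=\prod_vW_v(g_v)$, where $W_v$ is the $\theta'_v$-Whittaker function of $\varphi_v$, and $W_v(1)=1$ for $v\notin\Sigma$. We factor the measure so that the image of $K_v$ has volume one for $v\notin\Sigma$.

\begin{corollary}\label{cor:euler}
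For $\Re s-1>\Re z>3$, the integral $I(\varphi,f,s,z)$ is the product of the local integrals
\begin{equation}\label{eq:local}
I(\varphi_v,f_v,s,z)=\int_{(ZN)(F_v)\backslash\H(F_v)}f_v(wg)W_v(g)\,dg .
\end{equation}
These converge absolutely in that region for all local data.
\end{corollary}

The last assertion follows from Tonelli's theorem, since any non-zero local data are components of non-zero global pure tensors. We can now prove the main theorem, granting the two local results below.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Corollary \ref{cor:euler} and Theorem \ref{thm:unr} give the identity when $\Re z$ and $\Re(s-z)$ are large. Proposition \ref{prop:ram} provides data for which $I_\Sigma$ is entire and non-zero at $(s_0,z_0)$. For such data, $I^*/I_\Sigma$ continues $L^\Sigma(s,\Pi,\wedge^2)L^\Sigma(z,\Pi,\wedge^2)$, and hence each of its two factors, meromorphically. The identity then continues $I_\Sigma$ for arbitrary data.
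\end{proof}

\subsection{The unramified computation}
Let $v\notin\Sigma$, and put $X=q^{-s}$, $Y=q^{-z}$, and $t_{k,l}=t(\varpi^k,\varpi^l)$. The Casselman--Shalika formula \cite[Theorem 5.4]{CS} says that $W_v(t_{k,l})$ vanishes unless $k\ge l\ge0$, and then equals $q^{-2k-l}\chi_{k,l}$. At a split place, $\chi_{k,l}$ is the Schur polynomial of index $(k+l,k,l,0)$ in the $\alpha_j$. At an inert place, it is the character of $\Sp_4(\C)$ of highest weight $(k,l)$ at $\diag(x_1,x_2,x_2^{-1},x_1^{-1})$ (\textit{cf.} \cite[Proposition 5.2.1]{GH}). The same formula for $\GL_2$ \cite[Theorem 4.6.5]{Bump} gives, for $k\ge l$,
\[
\int_{F_v}f_v(wu(x)t_{k,l})\,\theta'_v(u(x))\,dx=\frac{q^{-k}}{\zeta_v(s-z+1)}\cdot\frac{X^{k+1}Y^l-X^lY^{k+1}}{X-Y}.
\]
In the Iwasawa decomposition $g=u(x)t_{k,l}\kappa$, the measure carries the factor $q^{3k+l}$. The powers of $q$ cancel, leaving
\begin{equation}\label{eq:sum}
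\zeta_v(s-z+1)\,I(\varphi_v,f_v,s,z)=\sum_{k\ge l\ge0}\chi_{k,l}\,\frac{X^{k+1}Y^l-X^lY^{k+1}}{X-Y}.
\end{equation}

From here on, split and inert places are distinguished only in the following lemma. For $i=1,2$, put
\[
h_i(m)=\begin{cases}x_i^m+x_i^{-m}-x_3^m-x_3^{-m}&v\text{ split},\\ x_i^m-x_i^{-m}&v\text{ inert},\end{cases}
\]
and let $\Delta(m,n)=h_1(m)h_2(n)-h_2(m)h_1(n)$.

\begin{lemma}\label{lem:det}
As rational functions of the Satake parameters,
\[
\chi_{k,l}=\frac{\Delta(k+2,l+1)}{\Delta(2,1)},\qquad
R_i(X):=\sum_{m\ge1}h_i(m)X^m=h_i(1)\,\frac{X(1-X^2)}{P_i(X)P_3(X)}.
\]
\end{lemma}

\begin{proof}
If $v$ is inert, the first formula is Weyl's character formula for $\Sp_4$. The second is the difference of two geometric series, $R_i(X)=h_i(1)X/P_i(X)$.

Let $v$ be split, and put $(m,n)=(k+2,l+1)$ and $c_m(x)=x^m+x^{-m}$. The Weyl numerator of $\chi_{k,l}$ is the alternating sum over $S_4$ of $\alpha_1^{m+n}\alpha_2^m\alpha_3^n=x_1^mx_2^n$. The Klein four-group consists of even permutations, which send this monomial to the four monomials $x_1^{\pm m}x_2^{\pm n}$. Its complement $S_3$, the stabilizer of $\alpha_1$, permutes $x_1,x_2,x_3$. So the numerator is
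\[
\det\begin{pmatrix}c_m(x_1)&c_m(x_2)&c_m(x_3)\\c_n(x_1)&c_n(x_2)&c_n(x_3)\\1&1&1\end{pmatrix}=\Delta(m,n),
\]
as one sees by subtracting the last column from the others. The Weyl denominator is the case $k=l=0$. The second formula follows from $1+\sum_{m\ge1}c_m(x_i)X^m=(1-X^2)/P_i(X)$ and $P_3(X)-P_i(X)=h_i(1)X$.
\end{proof}

\begin{theorem}\label{thm:unr}
For every $v\notin\Sigma$,
\[
I(\varphi_v,f_v,s,z)=\frac{L(s,\Pi_v,\wedge^2)\,L(z,\Pi_v,\wedge^2)}{\zeta_v(2s)\zeta_v(2z)\zeta_v(s+z)\zeta_v(s-z+1)}.
\]
\end{theorem}

\begin{proof}
Let $S$ be the power series on the right of \eqref{eq:sum}, and let $P=P_1P_2P_3$. By \eqref{eq:L} we must show that
\begin{equation}\label{eq:goal}
S=\frac{(1-X^2)(1-Y^2)(1-XY)}{P(X)P(Y)}.
\end{equation}
The coefficients on both sides are Laurent polynomials in the Satake parameters, so we may assume $\Delta(2,1)\neq0$. Since $\Delta$ is antisymmetric, Lemma \ref{lem:det} gives
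\begin{align*}
\Delta(2,1)\,XY(X-Y)\,S&=\sum_{m>n\ge1}\Delta(m,n)(X^mY^n-X^nY^m)=\sum_{m,n\ge1}\Delta(m,n)X^mY^n\\
&=R_1(X)R_2(Y)-R_2(X)R_1(Y)\\
&=h_1(1)h_2(1)\,\frac{XY(1-X^2)(1-Y^2)}{P(X)P(Y)}\,\bigl[P_2(X)P_1(Y)-P_1(X)P_2(Y)\bigr].
\end{align*}
Writing $P_i(X)=1-\tau_iX+X^2$ for $i=1,2$, we find that the bracket is $(\tau_1-\tau_2)(X-Y)(1-XY)$. Thus \eqref{eq:goal} holds up to a constant factor. That factor is $1$, because both sides have constant term $1$.
\end{proof}

\subsection{The ramified and archimedean computation}
Let $v$ be any place, and let $V$ be the space of smooth vectors of $\Pi_v$. Write $W_\xi(g)=\lambda(g\xi)$, where $\lambda\ne0$ is the $\theta'_v$-Whittaker functional. If $v$ is archimedean, $V$ is a Fr\'echet representation of moderate growth and $\lambda$ is continuous. If $v$ is finite, ``smooth'' means locally constant, and the $V$-valued integrals below are finite sums.

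\begin{lemma}\label{lem:kirillov}
Given $\phi\in C_c^\infty(F_v^\times)$ and $\Phi\in C_c^\infty(F_v\times F_v^\times)$, there is $\xi\in V$ such that
\[
W_\xi\left(\mat a0cb\right)=\phi(a)\Phi(c,b)\qquad(a,b\in F_v^\times,\ c\in F_v).
\]
\end{lemma}

\begin{proof}
Write $\theta'_v(u)=\psi_1(u_{23})\psi_2(\im u_{34})$, and choose $\xi_0$ with $\lambda(\xi_0)=1$. Extended by zero, $a\mapsto\phi(a)\,t(a,1)^{-1}\xi_0$ is a smooth compactly supported function $F_v\to V$. By Fourier inversion it equals $\int\Xi_1(x)\psi_1(ax)\,dx$ for a $V$-valued Schwartz function $\Xi_1$. The integral $\xi_1=\int u(x)\Xi_1(x)\,dx$ converges by moderate growth, and
\[
\lambda(t(a,1)\xi_1)=\int_{F_v}\psi_1(ax)\,\lambda\bigl(t(a,1)\Xi_1(x)\bigr)\,dx=\phi(a).
\]
Repeat this in two variables: write
\[
\Phi(c,b)\,\mat 10cb^{-1}\xi_1=\int_{F_v^2}\Xi_2(x)\psi_2(cx_1+bx_2)\,dx,
\qquad\text{and put}\quad\xi=\int_{F_v^2}\n(x)\Xi_2(x)\,dx .
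\]
For $g=\mat a0cb=t(a,1)\mat 10cb$ we have $\theta'_v(g\n(x)g^{-1})=\psi_2(cx_1+bx_2)$. Hence
\[
\lambda(g\xi)=\int_{F_v^2}\psi_2(cx_1+bx_2)\,\lambda\bigl(g\,\Xi_2(x)\bigr)\,dx=\Phi(c,b)\,\lambda(t(a,1)\xi_1)=\phi(a)\Phi(c,b).\qedhere
\]
\end{proof}

The next lemma is the compact case of the theorem of Dixmier and Malliavin \cite{DM}; see also \cite{DHV}. It has a short proof, which we include.

\begin{lemma}\label{lem:factor}
Every $\xi\in V$ equals $\int_{K_v}\beta(\kappa)\,\kappa\xi'\,d\kappa$ for some $\beta\in C^\infty(K_v)$ and $\xi'\in V$.
\end{lemma}

\begin{proof}
If $v$ is finite, take $\xi'=\xi$, and let $\beta$ be the normalized characteristic function of an open subgroup fixing $\xi$.

Let $v$ be archimedean, and let $\|\cdot\|_j$, $j\ge1$, be seminorms defining the topology of $V$. For $n\ge1$, let $p_n\in C^\infty(K_v)$ be the sum of the central idempotents of the $K_v$-types with Laplace eigenvalue in $[n-1,n)$. Each $C^r$-norm of $p_n$ grows at most polynomially in $n$. As $\xi$ is smooth, it is the sum of its components $\xi_n=p_n\xi$, and each sequence $\|\xi_n\|_j$ decreases rapidly. Choose $\epsilon_j>0$ with $\epsilon_j\|\xi_n\|_j^{1/2}\le(2n)^{-j}$ for all $n$, and put
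\[
d_n=2^{-n}+\sum_{j\ge1}\epsilon_j\|\xi_n\|_j^{1/2}.
\]
The terms with $j\ge r$ contribute at most $n^{-r}$, so $d_n$ decreases rapidly and $\beta=\sum d_np_n$ is smooth. Since $\|d_n^{-1}\xi_n\|_j\le\epsilon_j^{-1}\|\xi_n\|_j^{1/2}$, the series $\xi'=\sum d_n^{-1}\xi_n$ converges in $V$. The $p_n$ are orthogonal idempotents, so $\beta$ sends $\xi'$ to $\sum\xi_n=\xi$.
\end{proof}

\begin{proposition}\label{prop:ram}
For any $\phi_1,\phi_2\in C_c^\infty(F_v^\times)$, there are $\varphi_v\in V$ and a standard section $f_v$ such that
\[
I(\varphi_v,f_v,s,z)=\int_{F_v^\times}\phi_1(a)|a|^{z-2}d^\times a\cdot\int_{F_v^\times}\phi_2(b)|b|^{s-2}d^\times b .
\]
In particular, the local integral can be made entire and non-zero at any given $(s_0,z_0)$, and identically $1$ if $v$ is finite.
\end{proposition}

\begin{proof}
We work in the region of Corollary \ref{cor:euler}. The group $B'=w^{-1}B(F_v)w$ is the product of $(ZN)(F_v)$ and the lower triangular subgroup of $\GL_2(F_v)$. At $g=\mat a0cb$, a left Haar measure of the latter is $|b|^{-1}d^\times a\,d^\times b\,dc$, the modulus of $g$ on $N(F_v)$ is $|ab|^2$, and $f_v(wg\kappa)=|a|^z|b|^{s+1}f_v(w\kappa)$. For a suitable Haar measure $dc$, the decomposition $\H(F_v)=B'K_v$ therefore gives
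\[
I(\varphi_v,f_v,s,z)=\int_{K_v}f_v(w\kappa)\Lambda(\kappa\varphi_v)\,d\kappa,\qquad
\Lambda(\xi)=\int W_\xi\left(\mat a0cb\right)|a|^{z-2}|b|^{s-2}\,d^\times a\,d^\times b\,dc .
\]
The functional $\Lambda$ is invariant under the compact group $K_v\cap B'$, since right translation by this group preserves $|a|$, $|b|$, and the measure.

Choose $\phi_0\in C_c^\infty(F_v)$ with $\int\phi_0(c)\,dc=1$. Lemma \ref{lem:kirillov}, applied to $\phi_1(a)$ and $\phi_0(c)\phi_2(b)$, gives a vector $\xi$ for which $\Lambda(\xi)$ is the required product. Take $\beta$ and $\xi'$ as in Lemma \ref{lem:factor}. Put $\varphi_v=\xi'$, and let $f_v(w\kappa)$ be the average of $\beta(\kappa'\kappa)$ over $\kappa'\in K_v\cap B'$. Then $f_v$ is a smooth function on $K_v$, left invariant under $K_v\cap B(F_v)$, so it extends to a standard section. We obtain
\[
I(\varphi_v,f_v,s,z)=\int_{K_v}\beta(\kappa)\Lambda(\kappa\xi')\,d\kappa=\Lambda(\xi).
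\]
The last step is Fubini's theorem. It applies because $\beta$ is bounded and \eqref{eq:local} converges absolutely for $\xi'$ and the spherical section.

Finally, take $\phi_1=|\cdot|^{2-z_0}\phi$ and $\phi_2=|\cdot|^{2-s_0}\phi$, where $\phi\in C_c^\infty(F_v^\times)$ has integral $1$ and is supported in $\mathcal O_v^\times$ if $v$ is finite. The product is then entire, equals $1$ at $(s_0,z_0)$, and is constant if $v$ is finite.
\end{proof}

\section{The residue and the degree 5 \texorpdfstring{$L$}{L}-function}\label{s:residue}

Let $E$ be a field, with quadratic character $\chi_{E/F}$. Assume that $\Pi$ occurs, in the sense of \cite[Theorem B]{Morimoto}, in the theta lift of a globally generic cuspidal representation $\sigma$ of $\mathrm{PGSp}_4(\A)$ which is unramified outside $\Sigma$. Let $E_P^*(g,s)$ be $\zeta_F^\Sigma(s+1)\zeta_F^\Sigma(2s)$ times the Eisenstein series of a standard section, unramified outside $\Sigma$, of the unnormalized induction of $\delta_P^{(s+1)/3}$ from the Siegel parabolic $P$ of $\H$. Let $J^*(\varphi,s)$ be its integral against $\varphi$ over $\H(F)Z(\A)\backslash\H(\A)$. Like \cite[\S4]{CG}, we quote two facts.
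\begin{itemize}
\item[(a)] We have $L^\Sigma(s,\Pi,\wedge^2)=\zeta_F^\Sigma(s)L^\Sigma(s,\sigma,\mathrm{std}\otimes\chi_{E/F})$, and this function has a simple pole at $s=1$ (\cite[Theorem 3.6 and (3.6)]{Morimoto}, \cite[Theorem 4.1]{FM}).
\item[(b)] The series $E_P^*(g,s)$ is holomorphic away from $s=1,2$ (\cite[Theorems 1.1 and 4.12]{KR}, \textit{cf.} \cite{File}; this passes to smooth sections by continuity \cite{Lapid}).
\end{itemize}

\begin{corollary}
Given $s_0\in\C$, there are $\varphi$, $f$, a Siegel section, and a constant $C\neq0$ such that
\[
J^*(\varphi,s)=C\,L^\Sigma(s,\sigma,\mathrm{std}\otimes\chi_{E/F})\prod_{v\mid\infty}I(\varphi_v,f_v,s,1),
\]
where the product is entire and non-zero at $s_0$. Both $L^\Sigma(s,\sigma,\mathrm{std}\otimes\chi_{E/F})$ and this $J^*(\varphi,s)$ are entire.
\end{corollary}

\begin{proof}
Take the data of Proposition \ref{prop:ram} for the point $(s_0,1)$. The sum of $f(\gamma g)$ over $B(F)\backslash P(F)$ is a $\GL_2$ Eisenstein series in $z$. Its residue at $z=1$ is a constant times the average of $f(\kappa g,s,1)$ over $\kappa\in K\cap P(\A)$, which is a standard Siegel section. For this section, $\operatorname{Res}_{z=1}E_B^*=\zeta_F^\Sigma(2)\zeta_F^\Sigma(s)E_P^*$. The formula now follows from (a), by taking the residue at $z=1$ in Theorem \ref{thm:intro}.

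By the formula and (b), the $L$-function of $\sigma$ is holomorphic at every $s_0\ne1,2$. At $1$ it is holomorphic by (a). For $\Re s$ large, the point $(s,2)$ lies in the domain of convergence of $E_B^*$. Theorem \ref{thm:intro} then shows that $L^\Sigma(z,\Pi,\wedge^2)$ is holomorphic at $z=2$, and we conclude by (a), since $\zeta_F^\Sigma(2)\neq0$.
\end{proof}

\begin{remark}
This recovers the integral representation and the holomorphy of the $L$-function in \cite[Theorem 1.2]{CG}. In \cite[\S4]{CG} it is also shown, by an argument independent of the main theorem, that $J^*(\varphi,s)$ is entire for arbitrary data. We do not reprove that statement.
\end{remark}

\end{document}
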